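\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ID}{\gamma^{\mathrm{ID}}}

\title{Extremal graphs for identifying codes of arbitrary radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is an $r$-identifying code if the balls of radius $r$ have nonempty and pairwise different traces on it. We study how few vertices a smallest such code may omit in a connected graph of order $n$ and maximum degree $\Delta$. The best general guarantee so far was $n/\Theta(\Delta^{3r})$ omitted vertices.

We show that the answer is $\Theta(rn/\Delta^r)$, with absolute implied constants, for every $r\ge2$, all large $\Delta$ and $n\to\infty$. At least $rn/(40(\Delta^r+1))$ vertices can be omitted in every sufficiently large connected graph that has a code. In some graphs at most $(r+2+o(1))n/\Delta^r$ can be omitted. We also prove that the largest connected graph in which every $r$-identifying code omits at most one vertex has order $(1+o(1))\Delta^r$. Thus these extremal graphs attain the Moore bound asymptotically. Finally, we answer a question of Foucaud, Guerrini, Kov\v{s}e, Naserasr, Parreau and Valicov on roots of infinite extremal graphs.
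\end{abstract}

\section{Introduction}

Identifying codes were introduced by Karpovsky, Chakrabarty and Levitin~\cite{KCL} as a model for locating a faulty processor. Monitors are placed on some vertices of a network, each reports whether the fault lies within distance $r$, and the reports must determine its position. They are the graph version of the separating sets in Bondy's theorem~\cite{Bondy}. This paper is about the networks that need the most monitors. We first fix the terminology.

Graphs are finite and simple unless stated otherwise. For a graph $G=(V,E)$ we write $n=|V|$, and $\Delta$ for the maximum degree. The ball $B_r(v)$ consists of the vertices at distance at most $r$ from $v$, and we say that $v$ \emph{sees} these vertices. A set $C\subseteq V$ is an \emph{$r$-identifying code} if the sets $B_r(v)\cap C$ are nonempty and pairwise distinct. In the power $G^r$, two distinct vertices are adjacent when they see each other, and $G$ is called an \emph{$r$-root} of $G^r$. A code exists exactly when $G^r$ is \emph{twin-free}, meaning that no two vertices have the same ball. Its minimum size is then denoted by $\ID_r(G)$. We put
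\[
k(G)=n-\ID_r(G),\qquad M(G)=\max_{v\in V}|B_r(v)|.
\]
The Moore bound gives $M(G)\le\Delta^r+1$.

If $G$ has an edge, then $k(G)\ge1$~\cite{CHL,GM}. Foucaud, Guerrini, Kov\v{s}e, Naserasr, Parreau and Valicov~\cite{FGKNPV} determined the connected graphs with $k(G)=1$ for $r=1$. For larger $r$, they observed that one has to understand the $r$-roots of these graphs. They also proved $k(G)\ge n/\Theta(\Delta^{5r})$. A later theorem of Foucaud and Perarnau~\cite{FP}, applied to $G^r$, gives $k(G)\ge n/\Theta(\Delta^{3r})$. For $r=1$, Foucaud, Klasing, Kosowski and Raspaud~\cite{FKKR} conjectured that $k(G)\ge n/\Delta-O(1)$, and this was proved for triangle-free graphs in~\cite{CFHL}. Applied to $G^r$, the conjectured inequality gives $k(G)\ge n/\Delta^r-O(1)$.

We determine the order of magnitude for every $r\ge 2$. It exceeds this last bound by a factor of order $r$. Let $\rho_r(\Delta)$ be the lower limit of $k(G)/n$, as $n\to\infty$, over connected graphs of maximum degree at most $\Delta$ with $G^r$ twin-free. In Section~\ref{sec:bound} we prove
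\begin{equation}\label{eq:main}
\frac{r}{40(\Delta^r+1)}\ \le\ \rho_r(\Delta)\ \le\ \frac{r+2+o(1)}{\Delta^r}.
\end{equation}
The left inequality holds for all $r\ge1$ and $\Delta\ge2$. The right one holds for each fixed $r\ge2$ as $\Delta\to\infty$.

The right inequality rests on Section~\ref{sec:extremal}, where we show that the largest connected graph with $k(G)=1$ has $(1+o(1))\Delta^r$ vertices. We start from the graphs of diameter $r$ with which Cames van Batenburg and Korsky~\cite{CK} recently solved the asymptotic degree--diameter problem. All balls in these graphs coincide, so they have no code. We modify them, keeping the degree asymptotically the same, until every ball misses exactly one vertex.

Section~\ref{sec:infinite} treats infinite graphs. The tools are collected in Section~\ref{sec:prelim}.

\section{Preliminary results}\label{sec:prelim}

We use the classification in~\cite[Section~3]{FGKNPV} through the following consequence.

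\begin{theorem}[\cite{CHL,FGKNPV,GM}]\label{thm:old}
A connected twin-free graph $H$ of order $n\ge2$ satisfies $\ID_1(H)\le n-1$. If equality holds, then $H$ has a vertex of degree at least $n-2$.
\end{theorem}

It is convenient to add to $V$ a dummy element $\circ$ that belongs to no ball, and to set $B_r(\circ)=\emptyset$. For $X\subseteq V$, let $\Pi(X)$ be the partition of $V\cup\{\circ\}$ according to the trace $B_r(v)\cap X$. Put $t(X)=|\Pi(X)|-1$, so that $X$ is a code exactly when $t(X)=n$. A vertex \emph{splits} a class if it sees some but not all of its elements. Adding a vertex to $X$ increases $t(X)$ by the number of classes that it splits.

The next lemma comes from the greedy procedure of Crowston, Gutin, Jones, Saurabh and Yeo for test covers~\cite[Section~3]{CGJSY}. We give the proof in our notation.

\begin{lemma}[\cite{CGJSY}]\label{lem:kernel}
Let $G^r$ be twin-free and let $k=k(G)$. There is a set $X\subseteq V$ with $|X|\le2k$ such that, for every $Y\subseteq V$:
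\begin{enumerate}
\item[(i)] each vertex splits at most one class of $\Pi(X\cup Y)$;
\item[(ii)] $t(X\cup Y)\le3k+|Y|$.
\end{enumerate}
In particular, no two balls divide a class of $\Pi(X)$ into four nonempty parts.
\end{lemma}

\begin{proof}
Any set $X$ can be extended to a code by repeatedly adding a vertex that splits a class. This takes at most $n-t(X)$ steps, so $t(X)-|X|\le k$.

Start from $X=\emptyset$, and add one or two vertices whenever this increases $t(X)-|X|$. There are at most $k$ rounds, so the final set has $|X|\le2k$ and $t(X)\le3k$.

Suppose that $z$ splits two classes of $\Pi(X\cup Y)$. If they lie in different classes of $\Pi(X)$, then $z$ could have been added. Otherwise some $y\in Y$ separates them. Then $y$ splits a class of $\Pi(X)$ and $z$ splits two classes of $\Pi(X\cup\{y\})$, so the pair $y,z$ could have been added. This proves (i), and (ii) follows by adding the vertices of $Y$ one at a time. The last assertion follows from (i) with $|Y|=1$.
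\end{proof}

We now describe the graphs of~\cite{CK}. An \emph{even flag} in $\mathbb F_q^{2r+1}$ is a chain of subspaces $V_2\subset V_4\subset\dots\subset V_{2r}$ with $\dim V_i=i$. An \emph{odd flag} is a chain $V_1\subset V_3\subset\dots\subset V_{2r-1}$ of the same kind. An even flag and an odd flag are \emph{compatible} if together they form a chain. The vertices of the graph $F=F_{r,q}$ are the even flags. Two distinct vertices are adjacent if some odd flag is compatible with both.

\begin{theorem}[{\cite[Proposition 3.1 and its proof]{CK}}]\label{thm:flags}
The graph $F_{r,q}$ is vertex-transitive and has diameter $r$. For fixed $r$, its degree $D$ and order $N$ satisfy $D\le(q+1)^{2r}$ and $N=(1+O(1/q))q^{2r^2}$.
\end{theorem}

Together with the Moore bound, this gives
\begin{equation}\label{eq:ND}
D=(1+O(1/q))\,q^{2r},\qquad 1+D+\dots+D^r=(1+O(1/q))\,N.
\end{equation}

Our construction passes through \emph{weighted graphs}. These may have loops and parallel edges, and each edge has a length in $\{1,\dots,r\}$. The length of a walk is the sum of the lengths of its edges. Two vertices are \emph{far} if their distance exceeds $r$. The following lemma removes the weights.

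\begin{lemma}\label{lem:unweight}
Fix $r\ge2$, let $D$ be sufficiently large, and let $1/D\le\varepsilon\le1/(10r)$. Let $H$ be a weighted graph on $N\ge D^r/2$ vertices with maximum degree at most $(1+\varepsilon)D$. Suppose that each vertex is incident with at most $\varepsilon D$ edges of length greater than $1$, and that each vertex $x$ is far from exactly one vertex $\mu(x)$. Then there is a simple unweighted graph on $V(H)$ with the same far pairs and maximum degree at most $(1+10r\varepsilon)D$.
\end{lemma}

\begin{proof}
Discard the loops. While there is an edge $ab$ of length $j\ge2$, choose an existing vertex $c\ne a,b$. Replace $ab$ by an edge $ac$ of length $1$ and an edge $cb$ of length $j-1$. No distance increases, and the process takes at most $r\varepsilon DN/2$ steps.

We never choose a vertex that has already been chosen at least $2r\varepsilon D$ times. This excludes at most $N/4$ vertices, and keeps all degrees at most $(1+10r\varepsilon)D\le2D$.

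We also exclude $c$ if, just before the step,
\[
d(x,e)+d(c,\mu(x))\le r-1\quad\text{for some vertex $x$ and some }e\in\{a,b\}.
\]
A ball of radius $i$ has at most $2(2D)^i$ vertices, so this excludes at most $8r(2D)^{r-1}$ more vertices. Hence a choice is always available.

Suppose that a step creates a path of length at most $r$ between some $x$ and $\mu(x)$. If the path uses both new edges, they are consecutive and can be replaced by the old edge $ab$, which is impossible. If it uses exactly one, then $c$ was excluded, since $\mu$ is an involution. So all far pairs remain far. At the end, merge parallel edges.
\end{proof}

\section{Graphs with $\ID_r(G)=|V(G)|-1$}\label{sec:extremal}

Suppose that each vertex $x$ of a graph of order $n\ge4$ is far from exactly one vertex $\mu(x)$. Then the balls of two vertices $x,y$ differ exactly in $\mu(x)$ and $\mu(y)$, and so $\ID_r=n-1$. The $r$-th power is the complete graph minus a perfect matching, an extremal graph already found in~\cite{CHL}. In the language of G\"obel and Veldman~\cite{GV}, the graph itself is an \emph{even graph} of diameter $r+1$. We construct such graphs of asymptotically maximum order.

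In this section $r\ge2$ is fixed, $q$ is a large odd prime, and $F,D,N$ are as in Theorem~\ref{thm:flags}. Implied constants depend only on $r$. Put $\lambda=\lceil\log^2N\rceil$. The number $N$ is even. Indeed, it is a $q$-multinomial coefficient, and so is congruent modulo $2$ to its value $(2r+1)!/2^r$ at $q=1$.

We will choose a bounded number of random shortest paths from each vertex and delete their first edges. This creates too many far pairs. We repair most of them by adding $o(D)$ edges at each vertex, find a perfect matching among the remaining far pairs, and then repair all pairs outside that matching. The first repair is cheap because a few other vertices can stand in for any given vertex.

\begin{lemma}\label{lem:sigma}
Each vertex $x$ of $F$ has a set $\sigma(x)$ of $2\lambda(q+1)$ neighbours such that:
\begin{enumerate}
\item[(i)] $u\in\sigma(x)$ if and only if $x\in\sigma(u)$;
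\item[(ii)] every neighbour of $x$ is adjacent to at least $2\lambda-1$ vertices of $\sigma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices with given $V_2,\dots,V_{2r-2}$ are the points of a projective plane of order $q$. A line consists of those with $V_{2r}\supset U$, for a fixed $(2r-1)$-dimensional space $U\supset V_{2r-2}$. Every line is a clique of $F$.

Order each line cyclically. Let $\sigma(x)$ consist of the $\lambda$ points before $x$ and the $\lambda$ points after $x$ on each of the $q+1$ lines through $x$. Then (i) holds. If $w$ is adjacent to $x$, take an odd flag compatible with both, and let $U$ be its largest member. Every point on the line through $x$ given by $U$ is compatible with this odd flag, and so is equal or adjacent to $w$. This gives (ii).
\end{proof}

\begin{definition}
A walk in $F$ is \emph{unique} if no other walk of at most the same length has the same first and last vertex. For a walk $P=x_0x_1\dots x_r$, let $E(P)$ be the set of vertices $w$ such that, for some $1\le i\le r-1$, the sequence $wx_ix_{i+1}\dots x_r$ is a walk that is not unique. We call $P$ \emph{good} if it is unique and $|E(P)|\le D/\sqrt q$.
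\end{definition}

\begin{lemma}\label{lem:good}
Each vertex is the start of $(1-o(1))N$ good walks, and these have distinct ends.
\end{lemma}

\begin{proof}
By \eqref{eq:ND}, there are $(1+O(1/q))N$ walks of length at most $r$ from a given vertex. They reach all $N$ vertices, so only $O(N/q)$ of them share their end with another. Thus the proportion of walks of length $r$ that are not unique is $O(1/q)$. The same holds for each smaller length, since $F$ is regular and no extension of a non-unique walk is unique.

Take a uniformly random walk $P$ of length $r$ and a uniformly random neighbour $w$ of $x_i$. Then $wx_i\dots x_r$ is a uniformly random walk of length $r-i+1\le r$. Hence the average of $|E(P)|$ is $O(D/q)$. Markov's inequality and vertex-transitivity give the number of good walks. Their ends are distinct by uniqueness.
\end{proof}

Let $h$ be a sufficiently large constant depending on $r$. From each vertex choose $h$ good walks uniformly at random, all choices being independent. With each chosen walk $P=x_0\dots x_r$ we associate the following edges.
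\begin{itemize}
\item The edge $x_0x_1$ of $F$ is \emph{cut}, with \emph{tail} $x_0$. An edge may be cut by several walks, and both of its ends may be tails.
\item For each $u\in\sigma(x_0)\setminus\{x_1\}$ there is a new edge $ux_1$ of length $1$, called a \emph{bypass}.
\item For each $1\le i\le r-1$ and each $u\in\sigma(x_i)$ with $d_F(u,x_r)>r-i$, there is a new edge $x_0u$ of length $i$, called a \emph{shortcut}.
\end{itemize}
Let $F^+$ be the weighted graph consisting of all edges of $F$, cut or not, together with all bypasses and shortcuts. Parallel edges are kept distinct. A chosen walk $P$ is \emph{clean} if it is the only walk of length at most $r$ from $x_0$ to $x_r$ in $F^+$, and no other walk chosen from $x_0$ has the same first edge.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, the following all hold.
\begin{enumerate}
\item[(A)] Each vertex lies on at most $\lambda$ chosen walks.
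\item[(B)] Each vertex belongs to $E(P)$ for at most $2hD/\sqrt q$ chosen walks $P$.
\item[(C)] The graph $\Gamma$ on $V(F)$ that joins the two ends of each clean walk has a perfect matching.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of good walks is invariant under the automorphisms of $F$. So the numbers in (A) and (B) have expectations $h(r+1)$ and at most $hD/\sqrt q$. Both are sums of independent indicators, and Chernoff's bound gives (A) and (B).

By Lemma~\ref{lem:sigma}(i), property (A) implies that each vertex is incident with at most $f=O(\lambda^2q)$ bypasses and shortcuts. We prove (C) in three steps.

\medskip\noindent
\textbf{Step 1: why a walk may fail to be clean.}
Fix a chosen walk $P=x_0\dots x_r$. Call the bypasses and shortcuts of the other chosen walks \emph{foreign}, and let $H$ be $F$ together with the foreign edges. We claim that $P$ is clean unless one of the following holds:
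\begin{enumerate}
\item[(a)] another walk chosen from $x_0$ has the same first edge;
\item[(b)] $H$ has a walk of length at most $r$ from $x_0$ to $x_r$ that uses a foreign edge;
\item[(c)] for some $1\le i\le r-1$ and $u\in\sigma(x_i)$, the graph $H$ has a walk of length at most $r-i$ from $u$ to $x_r$ that uses a foreign edge.
\end{enumerate}
Suppose that none holds. Then $P$ is the only walk of length at most $r$ from $x_0$ to $x_r$ in $H$. Any other such walk in $F^+$ therefore uses a bypass or shortcut of $P$. Consider the last one that it uses, after which the walk stays in $H$.

If that edge is a bypass, both of its ends are neighbours of $x_0$ in $F$. After crossing it the walk has length at least $2$, so $d_H(x_0,x_r)\le1+(r-2)$, a contradiction. If it is a shortcut crossed towards $x_0$, then again $d_H(x_0,x_r)<r$. If it is a shortcut of length $i$ crossed towards $u$, then $d_H(u,x_r)\le r-i$. As $d_F(u,x_r)>r-i$, this gives (c). The claim follows.

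\medskip\noindent
\textbf{Step 2: few walks from any vertex fail.}
Fix a vertex $x$ and a set $J$ of $2r^2+1$ of the $h$ choices made at $x$. Expose all choices outside $J$, and assume that they satisfy (A). We bound the probability that a walk in $J$ satisfies (a), (b) or (c) using only exposed walks and their edges.

From any vertex there are $O(fD^{j-1})$ walks of length at most $j$ that use an exposed bypass or shortcut. Thus (b) and (c) each confine $x_r$ to a set of $O(\lambda qfD^{r-1})$ vertices determined by the exposed choices. Condition (a) confines it to $O(D^{r-1})$ vertices. By Lemma~\ref{lem:good}, the probability is
\[
O(\lambda qf/D)=O(\lambda^3q^{2-2r}),
\]
which is at most $1/q$ because $r\ge2$. The walks in $J$ are independent, so this happens to all of them with probability at most $q^{-2r^2-1}=o(1/N)$. By a union bound, with probability $1-o(1)$ it happens for no $x$ and $J$.

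Put $m=(2r+1)(2r^2+1)$, and suppose that $m$ walks chosen from $x$ are not clean. For each of them, (a), (b) or (c) is witnessed by at most $r$ other chosen walks. A digraph with out-degrees at most $r$ is $(2r+1)$-colourable. So among these $m$ walks there are $2r^2+1$, none of which is a witness for another. They form a set $J$ of the kind just excluded. Hence we may assume that fewer than $m$ walks from each vertex fail to be clean.

\medskip\noindent
\textbf{Step 3: the matching.}
For $h$ large in terms of $m$, with probability $1-o(1)$ the graph $\Gamma$ has two properties.

First, every set $A$ with $1\le|A|\le N/100$ has at least $|A|$ neighbours outside $A$. Otherwise, writing $a=|A|$, some set of $2a$ vertices contains the ends of at least $h-m$ walks from each vertex of $A$. For a given $a$, this has probability at most
\[
\left[\left(\frac{eN}{a}\right)^{3}2^h\left(\frac{4a}{N}\right)^{h-m}\right]^a\le\left(\frac aN\right)^a .
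\]
The sum of these bounds over $1\le a\le N/100$ is $o(1)$.

Second, any two disjoint sets $A,A'$ of at least $N/400$ vertices each are joined by an edge. Indeed, each walk ends in $A'$ with probability at least $1/500$. For large $h$, the probability that fewer than $m$ walks from a given vertex end in $A'$ is therefore at most $5^{-400}$. The union bound over $A$ and $A'$ is at most $4^N5^{-N}$.

Suppose that $\Gamma$ has no perfect matching. As $N$ is even, Tutte's theorem gives a set $S$ such that $\Gamma-S$ has at least $|S|+2$ components. If $|S|\ge N/200$, take one vertex from each component and divide these vertices into two halves. This contradicts the second property.

If $|S|<N/200$, let $A$ be the union of all components except a largest one. Then $|A|\le N/100$, since otherwise the components could be divided into two groups of at least $N/400$ vertices each. But $|A|>|S|$ and all neighbours of $A$ outside $A$ lie in $S$. This contradicts the first property.
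\end{proof}

Fix choices satisfying (A), (B) and (C). Let $F'$ consist of the uncut edges of $F$ and the bypasses.

We need one more kind of edge. Let $P=x_0\dots x_r$ be a chosen walk, let $1\le i\le r-1$, and let $w\ne x_{i+1}$ be a neighbour of $x_i$ in $F'$. We add an edge $x_0w$ of length $i+1$, called a \emph{link}, unless $P$ has a shortcut $x_0u$ of length $i$ with $uw\in E(F')$. Let $G_0$ consist of $F'$, the shortcuts and the links. By construction:
\begin{itemize}
\item[$(*)$] for all $P,i,w$ as above, $G_0$ has a walk of length $i+1$ from $x_0$ to $w$, formed by a link or by a shortcut followed by an edge of $F'$.
\end{itemize}

\begin{lemma}\label{lem:repair}
The weighted graph $G_0$ has the following properties.
\begin{enumerate}
\item[(i)] Each vertex is incident with $O(D/\sqrt q)$ bypasses, shortcuts and links.
\item[(ii)] The two ends of each clean walk are far.
\item[(iii)] Each vertex is far from $O(\lambda D/\sqrt q)$ vertices.
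\end{enumerate}
\end{lemma}

\begin{proof}
By (A), each vertex is incident with at most $\lambda$ cut edges.

(i) Let $P,i,w$ be as in the definition of a link. Suppose that $w$ is adjacent to $x_i$ in $F$ and $w\notin E(P)$. Then $wx_i\dots x_r$ is unique, so every other neighbour $u$ of $w$ in $F$ has $d_F(u,x_r)>r-i$. At least $2\lambda-1$ of these neighbours lie in $\sigma(x_i)$, and one of those is joined to $w$ by an uncut edge. So no link is added.

Therefore the links of $P$ lead only to $E(P)$ and to vertices joined to $P$ by a bypass. By (A) and (B), each vertex is incident with $O(D/\sqrt q+\lambda f)$ links. Since $\lambda f=O(\lambda^3q)=o(D/\sqrt q)$, this proves (i).

(ii) Let $P=x_0\dots x_r$ be clean, and suppose that $G_0$ has a walk of length at most $r$ from $x_0$ to $x_r$. A link $x'_0w$ of a chosen walk $P'$ can be expanded into the walk $x'_0\dots x'_iw$ of the same length, whose last edge is in $F'$. Expanding all links gives a walk in $F^+$, which must be $P$.

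The first edge of $P$ is cut, so it is absent from $G_0$ and must come from an expanded link. That link was not crossed starting from its end $w$, since its expansion would then begin with an edge of $F'$. Hence it belongs to a walk chosen from $x_0$ with the same first edge as $P$. As $P$ is clean, that walk is $P$. But the expansion of a link of $P$ is not an initial segment of $P$, because $w\ne x_{i+1}$. This is a contradiction.

(iii) Call a pair of vertices \emph{exceptional} if a walk chosen from one of them contains the other, or contains a vertex joined to the other by a cut edge, a shortcut or a link. By (i) and (A), each vertex is in $O(\lambda D/\sqrt q)$ exceptional pairs. We show that a non-exceptional pair $x,z$ is not far. Take a walk $W=w_0\dots w_\ell$ in $F$ from $x$ to $z$ with $\ell\le r$.

We first repair the interior of $W$. Suppose that $0<i<\ell$, that $w_iw_{i+1}$ is cut with tail $w_i$, and that the edge $w_{i-1}w_i$ of $W$ belongs to $F$. By Lemma~\ref{lem:sigma}(ii), some $u\in\sigma(w_i)\setminus\{w_{i+1}\}$ is joined to $w_{i-1}$ by an uncut edge of $F$. Replace $w_i$ by $u$, and use the bypass $uw_{i+1}$.

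Do this wherever necessary, for $i=\ell-1,\dots,1$ in turn. Afterwards, every bypass of $W$ is preceded by an uncut edge of $F$. Next, for $i=1,\dots,\ell-1$ in turn, perform the mirror-image operation whenever $w_{i-1}w_i$ is cut with tail $w_i$. This is allowed, because the following edge $w_iw_{i+1}$ is preceded by a cut edge and so is not a bypass. Now all edges of $W$ lie in $F'$, except that the first may be cut with tail $x$ and the last may be cut with tail $z$.

Suppose that the first edge is cut by a walk $P=x_0\dots x_r$ chosen from $x$. Let $i\ge1$ be largest with $w_j=x_j$ for all $j\le i$. Since the pair $x,z$ is not exceptional, we have $i<\ell$, and $w_iw_{i+1}$ is an edge of $F'$. So we can replace $w_0\dots w_{i+1}$ by the walk given by $(*)$.

Whether or not this replacement was needed, $W$ now has the following form. It starts with at most one shortcut or link, reaching a vertex $v$, where $v=x$ if there is none. It continues with a walk $W'$ from $v$ to $z$. All edges of $W'$ lie in $F'$, except that the last may be cut by a walk $P'$ chosen from $z$.

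In that case $v$ does not lie on $P'$, since the pair $x,z$ is not exceptional. So the reverse of $W'$ leaves $P'$ along an edge of $F'$, and we can apply $(*)$ once more. This gives a walk of length $\ell\le r$ from $x$ to $z$ in $G_0$.
\end{proof}

\begin{theorem}\label{thm:extremal}
Fix $r\ge2$ and let $\Delta\to\infty$. The maximum order of a connected graph $G$ of maximum degree at most $\Delta$ with $\ID_r(G)=|V(G)|-1$ is $(1+o(1))\Delta^r$. This order is attained asymptotically by graphs in which every vertex is far from exactly one vertex.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:old}, applied to $G^r$, gives $|V(G)|\le M(G)+1\le\Delta^r+2$.

For the converse, take a perfect matching of $\Gamma$. Its pairs are far in $G_0$ by Lemma~\ref{lem:repair}(ii). Join every other far pair of $G_0$ by an edge of length $r$. A walk of length at most $r$ that uses such an edge consists of that edge alone, so the far pairs are now exactly the matched pairs.

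By parts (i) and (iii) of Lemma~\ref{lem:repair}, we can apply Lemma~\ref{lem:unweight} with $\varepsilon=\Theta(\lambda/\sqrt q)=o(1)$. We obtain a simple graph of order $(1+o(1))q^{2r^2}$ and maximum degree at most $(1+o(1))q^{2r}$, in which every vertex is far from exactly one vertex. By the prime number theorem, we can choose $q=(1-o(1))\Delta^{1/(2r)}$ so that this degree is at most $\Delta$.
\end{proof}

\section{Infinite graphs}\label{sec:infinite}

The graph $A_\infty$ consists of two cliques $\{x_i:i\in\mathbb Z\}$ and $\{y_i:i\in\mathbb Z\}$, with $x_i$ adjacent to $y_j$ when $i<j$. Its only $1$-identifying code is its whole vertex set~\cite{CHL}. The infinite connected graphs with this property were classified in~\cite{FGKNPV}. The authors found a $2$-root of $A_\infty$, and left open whether the graphs in their classification have other roots. Joining pairs by paths of length $r$, as in the last section, gives roots of every order.

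\begin{proposition}
Let $H$ be a countably infinite graph in which every finite set of vertices has a common neighbour. Then $H$ has an $r$-root for every $r\ge2$. In particular, this holds for $A_\infty$.
\end{proposition}

\begin{proof}
Enumerate the edges of $H$. We build an increasing sequence of finite subgraphs of $H$, in each of which any two distinct vertices at distance at most $r$ are adjacent in $H$.

To handle the next edge $uv$, first add $u$ and $v$ if they are not yet present. Then choose new vertices $a_1,\dots,a_{r-1}$ in turn, each adjacent in $H$ to all vertices present before it. Add the path $ua_1\dots a_{r-1}v$. Pairs containing some $a_i$ are adjacent in $H$. Among the other pairs, only $u,v$ can acquire a new path of length at most $r$. The union $G$ of the sequence therefore satisfies $G^r=H$.

In $A_\infty$, any finite set has $x_i$ as a common neighbour for all sufficiently negative $i$.
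\end{proof}

\section{Bounding $\ID_r(G)$ by $n$, $\Delta$ and $r$}\label{sec:bound}

Let $r\ge1$, and let $G$ be a connected graph of order $n\ge2$ with $G^r$ twin-free. Write $k=k(G)$ and $M=M(G)$. When $G$ is large, we find a set of at most $9k$ vertices that meets every ball in at least $\lfloor r/3\rfloor$ vertices.

Take $X$ from Lemma~\ref{lem:kernel}. A \emph{set of representatives} of a partition contains one vertex from each class other than the class of $\circ$. Define in turn
\[
\Pi_1=\Pi(X),\qquad \Pi_2=\Pi(X\cup R_1),\qquad \Pi_3=\Pi(X\cup R_2),
\]
where $R_i$ is a set of representatives of $\Pi_i$. Lemma~\ref{lem:kernel} gives
\[
|R_1|\le3k,\qquad |R_2|\le6k,\qquad |R_3|\le9k.
\]
It also shows that each vertex splits at most one class of each $\Pi_i$. Consequently, a ball that meets $s$ classes of $\Pi_i$ contains at least $s-1$ of them, and hence at least $s-1$ vertices of $R_i$.

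\begin{lemma}\label{lem:dom}
We have $n\le8kM$.
\end{lemma}

\begin{proof}
If some ball equals $V$, this follows from $k\ge1$. Otherwise it suffices to show that every ball meets $X\cup R_2$, which has at most $8k$ vertices.

Suppose that $B_r(y)$ misses this set. Then $y$ lies in the class $Z$ of $\Pi_1$ that contains $\circ$. Moreover, $B_r(y)$ lies in a single class of $\Pi_2$, and hence in $Z$. Take a vertex $c$ at distance $r+1$ from $y$, and a neighbour $b$ of $c$ in $B_r(y)$.

If $c\in Z$, the balls of $y$ and $c$ divide $Z$ into four nonempty parts, containing $y,b,c$ and $\circ$ respectively. This contradicts Lemma~\ref{lem:kernel}, so $c\notin Z$. Both $y$ and $b$ split $Z$, so neither splits the class of $c$. Its representative is therefore seen by $b$ and not by $y$. Thus $b$ and $y$ lie in different classes of $\Pi_2$, a contradiction.
\end{proof}

The factor $r$ comes from the next lemma. The vertices at the start of a shortest path may all lie in one class of $\Pi_1$. If they do, $R_1$ distinguishes the vertices $r$ steps further along, and then $R_2$ distinguishes the vertices at the start.

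\begin{lemma}\label{lem:geodesic}
Let $z_0z_1\dots z_{3r}$ be a shortest path in $G$. Then each class of $\Pi_3$ contains at most three of the vertices $z_0,\dots,z_r$.
\end{lemma}

\begin{proof}
Suppose that $z_a,z_b,z_c,z_d$, with $a<b<c<d\le r$, lie in one class of $\Pi_3$. Then they lie in one class $P$ of $\Pi_1$. For $j\in\{b,c,d\}$, put
\[
w_j=z_{j+r},\qquad u_j=z_{j+2r}.
\]
The vertex $w_j$ sees $z_j$ but not $z_a$. So it splits $P$, and it splits no other class of $\Pi_1$.

We claim that $u_j\notin P$. The balls of $z_a$ and $u_j$ are disjoint. So if both vertices were in $P$, their common trace on $X$ would be empty, and $\circ\in P$. The balls of $z_a$ and $w_j$ would then divide $P$ into four nonempty parts, containing $z_a,z_j,u_j$ and $\circ$ respectively. This is impossible, and the claim follows.

Let $p_j$ be the representative of the class of $u_j$ in $\Pi_1$. It exists because $w_j$ sees this whole class, which therefore does not contain $\circ$. If $i\in\{b,c,d\}$ and $i<j$, then $w_i$ does not see $u_j$. As $w_i$ does not split the class of $u_j$, it does not see $p_j$ either, whereas $w_j$ does. Hence $w_b,w_c,w_d$ lie in three different classes $Q_b,Q_c,Q_d$ of $\Pi_2$.

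Now $z_d$ sees all of $w_b,w_c,w_d$, and $z_a$ sees none of them. Each of $z_a$ and $z_d$ splits at most one class of $\Pi_2$, so some $Q_j$ is split by neither. This class is contained in $B_r(z_d)$ and disjoint from $B_r(z_a)$. Its representative in $R_2$ separates $z_a$ from $z_d$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $r\ge1$, and let $G$ be a connected graph of order $n\ge2$ such that $G^r$ is twin-free. With $M=M(G)\le\Delta^r+1$, we have
\[
\ID_r(G)\le n-\frac{n}{8M}.
\]
If $G$ has radius at least $3r$, and in particular if $n>M^3$, then
\[
\ID_r(G)\le n-\max\left\{\frac18,\frac{\lfloor r/3\rfloor}{9}\right\}\frac nM\le n-\frac{rn}{40M}.
\]
\end{theorem}

\begin{proof}
The first bound is Lemma~\ref{lem:dom}. A ball of radius $3r$ has at most $M^3$ vertices, so $n>M^3$ implies that the radius of $G$ is at least $3r$.

In that case every vertex $y$ is the start of a shortest path of length $3r$. By Lemma~\ref{lem:geodesic}, the ball $B_r(y)$ meets at least $\lceil(r+1)/3\rceil=\lfloor r/3\rfloor+1$ classes of $\Pi_3$. So it contains at least $\lfloor r/3\rfloor$ vertices of $R_3$. Counting the pairs $(y,p)\in V\times R_3$ that see each other gives
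\[
\lfloor r/3\rfloor\,n\le|R_3|\,M\le9kM.
\]
Finally, $1/8\ge r/40$ for $r\le5$, and $\lfloor r/3\rfloor/9\ge r/40$ for $r\ge6$.
\end{proof}

Joining copies of the graphs from Section~\ref{sec:extremal} shows that this is best possible up to an absolute constant.

\begin{theorem}\label{thm:tight}
Fix $r\ge2$ and let $\Delta\to\infty$. There are arbitrarily large connected graphs $G$ of maximum degree at most $\Delta$, with $G^r$ twin-free, such that
\[
\ID_r(G)\ge n-(r+2+o(1))\frac{n}{\Delta^r}.
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:extremal} gives a graph $K$ of order $(1-o(1))\Delta^r$ and maximum degree at most $\Delta-2$, in which every vertex $x$ is far from exactly one vertex $\mu(x)$. Its diameter is $r+1$. Take disjoint copies $K_1,\dots,K_s$, choose a vertex $v_i$ in each $K_i$, and add the edges $v_iv_{i+1}$ for $1\le i<s$. Call the resulting graph $G$. Distances inside each copy are unchanged.

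Two vertices of $K_i$ have different balls, since they miss different vertices of $K_i$. A vertex outside $K_i$ misses at least two vertices of $K_i$, namely $\mu(v_i)$ and any neighbour of $\mu(v_i)$. Hence $G^r$ is twin-free.

If $x,y\in V(K_i)$ are at the same distance from $v_i$, they see the same vertices outside $K_i$. Every code must then contain $\mu(x)$ or $\mu(y)$. The distance from $v_i$ takes $r+2$ values on $K_i$, so a code omits at most $r+2$ vertices of each copy. Thus $k(G)\le(r+2)s=(r+2)n/|V(K)|$.
\end{proof}

Theorems~\ref{thm:bound} and~\ref{thm:tight} together prove \eqref{eq:main}.

\section{Remarks}

\noindent\textbf{Remark 1.}
The factor $r$ in Theorem~\ref{thm:bound} needs a hypothesis such as large radius, since the graphs of Theorem~\ref{thm:extremal} have $k(G)=1$ and $n\le M(G)+1$. Their disjoint unions show that connectivity is needed too.

\medskip\noindent\textbf{Remark 2.}
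For $r=1$, Theorem~\ref{thm:bound} gives $\ID_1(G)\le n-n/(8(\Delta+1))$. This has the order conjectured in~\cite{FKKR}, but not the conjectured constant. For $r\ge30$ and $n$ large in terms of $M$, it is stronger than the conjectured inequality applied to $G^r$.

\medskip\noindent\textbf{Remark 3.}
We have not determined the leading constant in \eqref{eq:main}. We expect the construction to be nearer the truth, and ask whether $\Delta^r\rho_r(\Delta)$ tends to a limit of the form $r+O(1)$ as $\Delta\to\infty$. The construction also needs $\Delta$ to be large in terms of $r$, so we do not know the order of $\rho_r(\Delta)$ for fixed $\Delta\ge3$ and $r\to\infty$.

\begin{thebibliography}{99}

\bibitem{Bondy}
J.~A. Bondy, Induced subsets, \emph{J. Combin. Theory Ser. B} 12 (1972), 201--202.

\bibitem{CK}
W.~Cames van Batenburg and S.~Korsky, Asymptotically attaining the Moore bound, arXiv:2608.03965, 2026.

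\bibitem{CFHL}
D.~Chakraborty, F.~Foucaud, M.~A. Henning and T.~Lehtil\"a, Identifying codes in triangle-free graphs of bounded maximum degree, arXiv:2403.17877, 2024.

\bibitem{CHL}
I.~Charon, O.~Hudry and A.~Lobstein, Extremal cardinalities for identifying and locating-dominating codes in graphs, \emph{Discrete Math.} 307 (2007), 356--366.

\bibitem{CGJSY}
R.~Crowston, G.~Gutin, M.~Jones, S.~Saurabh and A.~Yeo, Parameterized study of the test cover problem, arXiv:1212.0117, 2012.

\bibitem{FGKNPV}
F.~Foucaud, E.~Guerrini, M.~Kov\v{s}e, R.~Naserasr, A.~Parreau and P.~Valicov, Extremal graphs for the identifying code problem, \emph{European J. Combin.} 32 (2011), 628--638.

\bibitem{FKKR}
F.~Foucaud, R.~Klasing, A.~Kosowski and A.~Raspaud, On the size of identifying codes in triangle-free graphs, \emph{Discrete Appl. Math.} 160 (2012), 1532--1546.

\bibitem{FP}
F.~Foucaud and G.~Perarnau, Bounds for identifying codes in terms of degree parameters, \emph{Electron. J. Combin.} 19(1) (2012), P32.

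\bibitem{GV}
F.~G\"obel and H.~J. Veldman, Even graphs, \emph{J. Graph Theory} 10 (1986), 225--239.

\bibitem{GM}
S.~Gravier and J.~Moncel, On graphs having a $V\setminus\{x\}$ set as an identifying code, \emph{Discrete Math.} 307 (2007), 432--434.

\bibitem{KCL}
M.~G. Karpovsky, K.~Chakrabarty and L.~B. Levitin, On a new class of codes for identifying vertices in graphs, \emph{IEEE Trans. Inform. Theory} 44 (1998), 599--611.

\end{thebibliography}
\end{document}
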